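\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rme}{{\rm e}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{A Short Proof of the Growth of Extreme Level Sets\\ in Branching Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cortines, Hartung and Louidor proved that the number of points above $-v$ in the limiting extremal process of branching Brownian motion is asymptotic in probability to $C_\star Z v \rme^{\sqrt2 v}$, where $Z$ is the limit of the derivative martingale. We give a short proof, including the value of $C_\star$. Starting from the classical formula for the Laplace functional of the extremal process, it consists of one application of the reflection principle and one integration by parts. The same estimate recovers their theorem on the heights of the clusters which carry the level set.
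\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Results}
\subsection{Introduction}
This note is about the number of particles near the top of a branching Brownian motion. The process starts with one particle at the origin. Particles move as independent standard Brownian motions and each splits in two at rate one. Write $L_t$ for the population at time $t$ and $h_t(i)$ for the height of $i \in L_t$.

Bramson~\cite{Bramson} proved that $\max_{i} h_t(i) - m_t$ converges in law as $t\to\infty$, where $m_t := \sqrt2 t - \frac{3}{2\sqrt2}\log (t\vee1)$. Lalley and Sellke~\cite{LS} expressed the limit through the derivative martingale, which converges almost surely:
\begin{equation}
Z_t := C_\diamond \sum_{i \in L_t} \big(\sqrt2 t - h_t(i)\big) \rme^{\sqrt2 (h_t(i) - \sqrt2 t)} \longrightarrow Z \in (0,\infty)\,.
\end{equation}
As in~\cite{CHL}, the constant $C_\diamond>0$ is chosen so that no prefactor appears in the intensity in~\eqref{e:PPP} below.

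A\"id\'ekon, Berestycki, Brunet and Shi~\cite{ABBS} and Arguin, Bovier and Kistler~\cite{ABK} then established the convergence of the extremal process in the vague topology:
\begin{equation}
\label{e:conv}
(\cE_t, Z_t) \Longrightarrow (\cE, Z)\,, \qquad \text{where}\quad \cE_t := \sum_{i \in L_t} \delta_{h_t(i) - m_t}\,.
\end{equation}
To describe the limit, let $\cC_u := \cC(\cdot - u)$ be the translate of a measure $\cC$ by $u$. There is a law $\nu$ on locally finite point measures which are supported in $(-\infty,0]$ and have an atom at $0$, such that
\begin{equation}
\label{e:PPP}
\cE = \sum_{(u,\cC) \in \wh\cE} \cC_u\,, \qquad \wh\cE \,|\, Z \sim {\rm PPP}\big(Z \rme^{-\sqrt2 u}\rmd u \otimes \nu\big)\,.
\end{equation}
We call $\cC_u$ a cluster and $u$ its tip. No further property of $\nu$ will be used.

\subsection{Results}
Throughout, we set
\begin{equation}
C_\star := \frac{1}{C_\diamond\sqrt\pi}\,, \qquad n_v := v\,\rme^{\sqrt2 v}\,.
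\end{equation}
We write $\mu(\phi)$ for $\int \phi\, \rmd\mu$, and $C_c^+$ for the non-negative continuous functions on $\bbR$ with compact support. The letters $C,c$ denote positive constants, not necessarily the same at each occurrence.

\subsubsection{Extreme Level Sets}
Our aim is to prove the following result, which was conjectured by Brunet and Derrida~\cite{BD}. It is Theorem~1.1 of Cortines, Hartung and Louidor~\cite{CHL}, with the constant identified by Mytnik, Roquejoffre and Ryzhik~\cite{MRR}.

\begin{thm}
\label{t:main}
As $v\to\infty$,
\begin{equation}
\label{e:main1}
\frac{\cE([-v,\infty))}{C_\star Z v \rme^{\sqrt2 v}} \overset{\bbP}{\longrightarrow} 1\,.
\end{equation}
Moreover, for every $\epsilon>0$,
\begin{equation}
\label{e:main2}
\lim_{v\to\infty}\limsup_{t\to\infty}\, \bbP\left(\left|\frac{\cE_t([-v,\infty))}{C_\star Z v\rme^{\sqrt2 v}} - 1\right|>\epsilon\right) = 0\,.
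\end{equation}
\end{thm}

The method also locates the clusters which produce these points. For a Borel set $B\subseteq\bbR$, let $\cE(\,\cdot\,;B)$ be the sum in~\eqref{e:PPP} restricted to tips $u\in B$. The next statement is Theorem~1.2 of~\cite{CHL}, in its form for the limiting process.

\begin{thm}
\label{t:tips}
For every $\alpha\in(0,1]$, as $v\to\infty$,
\begin{equation}
\frac{\cE\big([-v,\infty);[-\alpha v,\infty)\big)}{\cE([-v,\infty))} \overset{\bbP}{\longrightarrow} \alpha\,.
\end{equation}
\end{thm}

\subsubsection{An Almost Conserved Moment}
Both theorems come from one estimate for the heat equation with killing. Call a pair of functions $w,V:[0,\infty)\times\bbR\to[0,\infty)$ \emph{admissible} if both are bounded and continuous, $w(0,\cdot)$ has compact support, and $w$ is a classical solution for $t>0$ of
\begin{equation}
\label{e:heat}
\partial_t w = \tfrac12\partial_x^2 w - Vw\,.
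\end{equation}
The quantity of interest is the first moment of $w$ on the positive half-line,
\begin{equation}
M_t(w) := \int_0^\infty x\,w(t,x)\,\rmd x\,.
\end{equation}
It hardly changes if the initial condition is small in the supremum norm.

\begin{prop}
\label{p:key}
Let $K\ge1$, let $(w,V)$ be admissible and put $a:=\sup_x w(0,x)$. Suppose that
\begin{enumerate}
\item[\rm(a)] $a\le K$ and $\int_\bbR (1+x^+)\,w(0,x)\,\rmd x\le K$;
\item[\rm(b)] $w(t,x)\le K(1+t)^2\,\rme^{\sqrt2 x}$ for all $t\ge0$ and $x\le0$;
\item[\rm(c)] $V(t,x)\le K\rme^{-\sqrt2 x}$ for all $t\ge0$ and $x\ge0$.
\end{enumerate}
Then, with $C$ depending only on $K$, for all $t>0$ and $x\ge0$,
\begin{gather}
\label{e:decay}
w(t,x)\le C(1+x)\big(a\wedge t^{-5/4}\big)\,,\\
\label{e:moment}
\big|M_t(w)-M_0(w)\big|\le C a^{1/5}\,.
\end{gather}
\end{prop}

\subsection{Proof Outline}
Given $Z$, the Laplace transform of $\cE(\phi)$ is $\exp(-\sqrt2C_\star Z M_\infty(w))$. Here $w$ is a solution of the F-KPP equation, seen from $\sqrt2 t$ and multiplied by $\rme^{\sqrt2x}$, and it satisfies~\eqref{e:heat} with $V=\rme^{-\sqrt2x}w$. For Theorem~\ref{t:main} the relevant test function is $\phi=\lambda n_v^{-1}1_{[-v,\infty)}$. The initial condition is then a bump of height of order $1/v$ located near $x=v$, and $M_0(w)\to\lambda/\sqrt2$. The theorem therefore amounts to the statement that $M_\infty(w)-M_0(w)\to0$ as $v\to\infty$.

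The moment $M_t(w)$ changes only through a boundary term at $x=0$ and through the killing, which is concentrated near $x=0$. In that region $w$ is $O(1/v)$ by the maximum principle. It is also $O(t^{-5/4})$, uniformly in $v$. Indeed, $w$ is negligible at $x=-t^{1/8}$, and the reflection principle bounds the contribution of Brownian paths which avoid this level. The minimum of the two bounds has time integral $O(v^{-1/5})$, which is what is needed.

For Theorem~\ref{t:tips} we apply the same estimate to the difference of two F-KPP solutions. The factor $(1+t)^2$ in~(b) is included only for that purpose.

\subsection{Context, Extensions and Open Problems}
We know of three earlier proofs of Theorem~\ref{t:main}. The original one~\cite{CHL} estimates the first two moments of the level sets of a cluster. It uses one- and two-spine decompositions, and ballot estimates for a decorated random walk which are proved in a supplement. Flath~\cite{Flath} works at finite $t$, by path localization and a conditional second moment argument, and covers the whole range $1\ll v\ll t$.

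The closest work is~\cite{MRR}. The reduction of Theorem~\ref{t:main} to the F-KPP equation with small initial data, through the conditional Laplace transform, is taken from that paper and has its roots in~\cite{BD}. In~\cite{MRR} the small data problem is solved in self-similar variables, by analyzing a linear Dirichlet problem and constructing an approximate solution of its adjoint. Comparing the F-KPP equation with the heat equation on a half-line is a classical idea~\cite{Bramson}. The role of the first moment and the use of a boundary at a distance $t^\delta$ from the front are familiar from~\cite{HNRR,NRR}, and other exact integral identities for the equation are exploited in~\cite{BBD}.

The contribution of this note is Proposition~\ref{p:key}, which replaces the small data analysis. We keep the half-line fixed in the frame $\sqrt2t$, so that the adjoint solution is simply the function $x$. We never approximate the solution, since a crude upper bound controls both error terms for all times. Besides~\eqref{e:conv}, \eqref{e:PPP} and the classical results preceding them, the only substantial input is the formula in Theorem~\ref{t:ABK}, which is the step by which~\cite{ABK} obtains the convergence of $\cE_t$. That formula concerns one fixed test function and contains no estimate on how the limit depends on it.

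Finer results are known and are not reproved here. The convergence~\eqref{e:main1} holds almost surely~\cite{HLW1}, and its fluctuations are $1$-stable~\cite{MRR,HLW2}. We also do not treat the cluster moment estimates of~\cite{CHL}, or its separate result on the gap between the two highest particles, for which see also~\cite{BBGMRR}. It would be interesting to know whether a discrete version of Proposition~\ref{p:key} gives an equally short argument for branching random walks.

\subsection*{Organization of the Paper}
Section~\ref{s:Tools} collects standard tools. Proposition~\ref{p:key} is proved in Section~\ref{s:Key} and Theorem~\ref{t:main} in Subsection~\ref{ss:Size}. Subsection~\ref{ss:Tips} proves Theorem~\ref{t:tips} and is not needed for the main theorem.

\section{Technical Tools}
\label{s:Tools}

\subsection{Brownian Motion}
Under $\bbE_x$, let $W$ be a standard Brownian motion started at $x$. By the reflection principle, its transition density when killed at $0$ is, for $x,y>0$,
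\begin{equation}
\label{e:q}
q_t(x,y)=\frac{\rme^{-(x-y)^2/(2t)}}{\sqrt{2\pi t}}\big(1-\rme^{-2xy/t}\big)\le \frac{xy}{t^{3/2}}\,.
\end{equation}
If $(w,V)$ is admissible, It\^o's formula and optional stopping give the Feynman--Kac formula: for every stopping time $\tau\le t$,
\begin{equation}
\label{e:FK}
w(t,x)=\bbE_x\Big[w(t-\tau,W_\tau)\,\rme^{-\int_0^\tau V(t-s,W_s)\rmd s}\Big]\le\bbE_x\, w(t-\tau,W_\tau)\,.
\end{equation}

\subsection{The Laplace Functional}
For Borel $\phi\ge0$, the exponential formula for Poisson processes and~\eqref{e:PPP} give
\begin{equation}
\label{e:Psi}
\bbE\big[\rme^{-\cE(\phi)}\,\big|\,Z\big]=\rme^{-Z\Psi(\phi)}\,,\qquad
\Psi(\phi):=\int_\bbR \bbE\big[1-\rme^{-\cC_u(\phi)}\big]\,\rme^{-\sqrt2u}\,\rmd u\,,
\end{equation}
where $\cC\sim\nu$. The cluster $\cC_u$ has finitely many atoms in $[-r,\infty)$, and none if $u<-r$. Hence, by dominated convergence,
\begin{equation}
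\label{e:cont}
\Psi(\phi_k)\to\Psi(\phi)\quad\text{if $\phi_k\to\phi$ pointwise and $0\le\phi_k\le C1_{[-r,\infty)}$ for some $C,r$.}
\end{equation}

Convergence in probability can be read off from two values of the conditional Laplace transform.

\begin{lem}
\label{l:Laplace}
Let $X_v\ge0$ be random variables and let $\kappa\ge0$. Suppose that $\bbE[\rme^{-\lambda X_v}|Z]\to\rme^{-\lambda\kappa Z}$ almost surely as $v\to\infty$, for $\lambda=1,2$. Then $X_v\to\kappa Z$ in probability.
\end{lem}
\begin{proof}
Expanding the square, conditioning on $Z$ and using bounded convergence, we get $\bbE\big[(\rme^{-X_v}-\rme^{-\kappa Z})^2\big]\to0$.
\end{proof}

\subsection{The F-KPP Equation}
Let $\phi\in C_c^+$ and $f(x):=1-\rme^{-\phi(-x)}$. By McKean's representation~\cite{McKean},
\begin{equation}
\label{e:McKean}
U_\phi(t,x):=1-\bbE\prod_{i\in L_t}\big(1-f(x-h_t(i))\big)=1-\bbE\,\rme^{-\sum_{i\in L_t}\phi(h_t(i)-x)}
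\end{equation}
is the $[0,1]$-valued classical solution of $\partial_tU=\frac12\partial_x^2U+U-U^2$ with $U(0,\cdot)=f$. It is non-decreasing in $\phi$. Set
\begin{equation}
V_\phi(t,x):=U_\phi(t,x+\sqrt2t)\,,\qquad w_\phi(t,x):=\rme^{\sqrt2x}\,V_\phi(t,x)\,.
\end{equation}
Differentiation gives
\begin{equation}
\label{e:w}
\partial_tw_\phi=\tfrac12\partial_x^2w_\phi-\rme^{-\sqrt2x}w_\phi^2\,,\qquad w_\phi(0,x)=\rme^{\sqrt2x}\big(1-\rme^{-\phi(-x)}\big)\,,
\end{equation}
which is~\eqref{e:heat} with $V=V_\phi$.

Let $a=\sup_xw_\phi(0,x)$, so that $f(x)\le a\rme^{-\sqrt2x}$. Using $1-\prod(1-f_i)\le\sum f_i$ in~\eqref{e:McKean}, we get $w_\phi\le a\,\bbE\sum_{i}\rme^{\sqrt2h_t(i)-2t}=a$. Together with $V_\phi\le1$, this yields
\begin{equation}
\label{e:apriori}
w_\phi(t,x)\le a\wedge\rme^{\sqrt2x}\,,\qquad V_\phi(t,x)\le 1\wedge a\rme^{-\sqrt2x}\,.
\end{equation}
Thus $(w_\phi,V_\phi)$ is admissible, and for this pair condition~(a) of Proposition~\ref{p:key} implies conditions~(b) and~(c).

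The following is Proposition~2.3 in the first arXiv version of~\cite{ABK}, written in our notation, with the orientation of the initial condition fixed by~\eqref{e:McKean}.

\begin{thm}[Arguin, Bovier and Kistler]
\label{t:ABK}
For each $\phi\in C_c^+$, the limit $M_\infty(w_\phi):=\lim_{t\to\infty}M_t(w_\phi)$ exists and is finite, and
\begin{equation}
\lim_{t\to\infty}\bbE\,\rme^{-\cE_t(\phi)}=\bbE\exp\Big(-\sqrt{2/\pi}\;M_\infty(w_\phi)\,Z/C_\diamond\Big)\,.
\end{equation}
\end{thm}

By~\eqref{e:conv} and~\eqref{e:Psi}, the left hand side equals $\bbE\,\rme^{-Z\Psi(\phi)}$. Since $s\mapsto\bbE\,\rme^{-sZ}$ is strictly decreasing, it follows that
\begin{equation}
\label{e:PsiM}
\Psi(\phi)=\sqrt2\,C_\star\,M_\infty(w_\phi)\,,\qquad\phi\in C_c^+\,.
\end{equation}

\section{Proof of the Moment Proposition}
\label{s:Key}

\begin{proof}[Proof of Proposition~\ref{p:key}]
We begin with~\eqref{e:decay}. Taking $\tau=t$ in~\eqref{e:FK} gives
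\begin{equation}
\label{e:max}
w(t,x)\le\bbE_x\,w(0,W_t)\le a\,.
\end{equation}
Since $a\le K$, this settles the case $t\le1$. For $t\ge1$, put $\ell:=t^{1/8}$ and let $\tau$ be the minimum of $t$ and the hitting time of $-\ell$. In~\eqref{e:FK}, use~(b) on $\{\tau<t\}$, and use~\eqref{e:q} and~(a) on $\{\tau=t\}$. As $y+\ell\le\ell(1+y^+)$ for all $y$, we obtain for $x\ge0$
\begin{equation}
\begin{split}
w(t,x)&\le K(1+t)^2\rme^{-\sqrt2\ell}+\int_{-\ell}^\infty q_t(x+\ell,y+\ell)\,w(0,y)\,\rmd y\\
&\le K(1+t)^2\rme^{-\sqrt2\ell}+K(1+x)\,\ell^2\,t^{-3/2}\ \le\ C(1+x)\,t^{-5/4}\,.
\end{split}
\end{equation}
Together with~\eqref{e:max}, this proves~\eqref{e:decay}.

Next, multiply~\eqref{e:heat} by $x$ and integrate by parts over $(0,\infty)$. This gives
\begin{equation}
\label{e:identity}
M_t(w)-M_0(w)=\int_0^t\Big(\tfrac12w(s,0)-\int_0^\infty x\,V(s,x)\,w(s,x)\,\rmd x\Big)\rmd s\,.
\end{equation}
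To justify the computation at infinity, replace $x$ by $g(x)=x\eta(x/R)$, where $\eta$ is smooth, compactly supported and equal to $1$ near $0$. For $s>0$ we have
\[
\frac{\rmd}{\rmd s}\int_0^\infty gw\,\rmd x=\tfrac12w(s,0)+\int_0^\infty\big(\tfrac12g''-gV\big)w\,\rmd x\,.
\]
Integrate over $s\in(0,t)$ and let $R\to\infty$. Dominated convergence yields~\eqref{e:identity}, because $\sup|g''|=O(1/R)$ and, by the first inequality in~\eqref{e:max}, $\sup_{s\le t}\int(1+|x|)w(s,x)\rmd x<\infty$.

Inserting~(c) and~\eqref{e:decay} into~\eqref{e:identity}, we conclude that
\[
\big|M_t(w)-M_0(w)\big|\le C\int_0^\infty\big(a\wedge s^{-5/4}\big)\rmd s=5C\,a^{1/5}\,.\qedhere
\]
\end{proof}

\section{Proofs of Extreme Level Set Theorems}

\subsection{Size of the Level Sets}
\label{ss:Size}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $v\ge1$, $\lambda\in\{1,2\}$ and $\theta:=\lambda/n_v$. Choose $\phi_k\in C_c^+$ with $\phi_k\le\theta1_{[-v-1,\infty)}$ and $\phi_k\to\theta1_{[-v,\infty)}$ pointwise. By~\eqref{e:w}, the function $w=w_{\phi_k}$ satisfies
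\begin{equation}
\label{e:bump}
w(0,x)\le\tfrac2v\,\rme^{\sqrt2(x-v)}\,1_{\{x\le v+1\}}\,.
\end{equation}
This bound implies that $a\le9/v$ and that~(a) holds with $K=18$. Conditions~(b) and~(c) follow from~\eqref{e:apriori}. Therefore~\eqref{e:PsiM} and~\eqref{e:moment} give
\[
\Big|\Psi(\phi_k)-\sqrt2\,C_\star\int_0^\infty x\,\rme^{\sqrt2x}\big(1-\rme^{-\phi_k(-x)}\big)\rmd x\Big|\le Cv^{-1/5}\,,
\]
with $C$ independent of $k$ and $v$. Letting $k\to\infty$ and using~\eqref{e:cont}, we find
\begin{equation}
\begin{split}
\Psi\big(\theta1_{[-v,\infty)}\big)&=\sqrt2\,C_\star\big(1-\rme^{-\theta}\big)\int_0^vx\,\rme^{\sqrt2x}\,\rmd x+O(v^{-1/5})\\
&=\lambda C_\star+O(v^{-1/5})\,.
\end{split}
\end{equation}
By~\eqref{e:Psi} and Lemma~\ref{l:Laplace}, $\cE([-v,\infty))/n_v\to C_\star Z$ in probability. Since $Z>0$, this is~\eqref{e:main1}.

For the second statement, fix $v$. As $Z_t\to Z$ almost surely, \eqref{e:conv} implies $(\cE_t,Z)\Rightarrow(\cE,Z)$. Almost surely $\cE$ does not charge a given point, since for fixed $\cC$ the measure $\cC_u$ charges it for only countably many $u$. Hence, for every finite $R>0$,
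\[
\big(\cE_t([-v,R)),Z\big)\Longrightarrow\big(\cE([-v,R)),Z\big)\,.
\]
By tightness of the centered maximum, this extends to $R=\infty$. The portmanteau theorem now bounds the limit superior in~\eqref{e:main2} by
\[
\bbP\left(\left|\frac{\cE([-v,\infty))}{C_\star Zn_v}-1\right|\ge\epsilon\right),
\]
which tends to $0$ as $v\to\infty$ by~\eqref{e:main1}.
\end{proof}

\subsection{Heights of the Contributing Clusters}
\label{ss:Tips}
To discard the clusters with high tips, we add a large penalty $\psi$ to the test function and subtract the contribution of $\psi$ alone. The following lower bound will be used to verify condition~(b) for the resulting difference.

\begin{lem}
\label{l:lower}
Let $\psi\in C_c^+$ with $\psi(-1)>0$. There is $c>0$ such that $w_\psi(t,1)\ge c(1+t)^{-3/2}$ for all $t\ge0$.
\end{lem}
\begin{proof}
Proposition~\ref{p:key} applies to $(w_\psi,V_\psi)$ with some $K=K(\psi)$. Since $V_\psi=\rme^{-\sqrt2x}w_\psi$, the bound~\eqref{e:decay} gives $\sup_{x\ge0}V_\psi(s,x)\le C(1\wedge s^{-5/4})$, which is integrable in $s$. Take $\tau=t$ in the equality in~\eqref{e:FK} and keep only the paths which stay positive. This yields
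\[
w_\psi(t,1)\ge c\int_0^\infty q_t(1,y)\,w_\psi(0,y)\,\rmd y\,.
\]
The integral is positive and continuous in $t>0$. It tends to $w_\psi(0,1)>0$ as $t\to0$, and by~\eqref{e:q} it is asymptotic to $\sqrt{2/\pi}\,M_0(w_\psi)\,t^{-3/2}$ as $t\to\infty$.
\end{proof}

\begin{lem}
\label{l:D}
Uniformly in $b\ge3$ and $0<\theta\le1/n_b$,
\begin{equation}
D(\theta,b):=\int_{-\infty}^{-2}\bbE\big[1-\rme^{-\theta\,\cC_u([-b,\infty))}\big]\rme^{-\sqrt2u}\,\rmd u=\theta n_b\big(C_\star+O(b^{-1/5})\big)\,.
\end{equation}
\end{lem}
\begin{proof}
Fix, independently of $\theta$ and $b$, functions $\psi_k\in C_c^+$ which vanish on $(-\infty,-2]$, increase to $+\infty$ pointwise on $(-2,\infty)$, and satisfy $\psi_1(-1)>0$. Choose $\phi_k\in C_c^+$ with $\phi_k\le\theta1_{[-b-1,-2]}$ and $\phi_k\to\theta1_{[-b,-2)}$ pointwise. Then $\cC_u(\psi_k)$ vanishes for $u<-2$, and it is at least $\psi_k(u)\to\infty$ for $u>-2$. By dominated convergence,
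\begin{equation}
\label{e:Dlim}
\Psi(\psi_k+\phi_k)-\Psi(\psi_k)=\int_{-b-1}^\infty\bbE\Big[\rme^{-\cC_u(\psi_k)}\big(1-\rme^{-\cC_u(\phi_k)}\big)\Big]\rme^{-\sqrt2u}\,\rmd u\longrightarrow D(\theta,b)\,.
\end{equation}

Set
\[
w:=\frac{w_{\psi_k+\phi_k}-w_{\psi_k}}{\theta n_b}\ge0\,,\qquad V:=V_{\psi_k+\phi_k}+V_{\psi_k}\,.
\]
Subtracting two copies of~\eqref{e:w} shows that $(w,V)$ is admissible. Since $\psi_k\phi_k=0$,
\[
w(0,x)=(\theta n_b)^{-1}\,\rme^{\sqrt2x}\big(1-\rme^{-\phi_k(-x)}\big)\,.
\]
This function vanishes for $x\le2$ and obeys~\eqref{e:bump} with $b$ in place of $v$. Hence $a\le9/b$ and~(a) holds with $K=18$. The initial values of $w_{\psi_k}$ and $w_{\psi_k+\phi_k}$ are at most $\rme^{2\sqrt2}$, because $\theta n_b\le1$. So~(c) holds with $K=2\rme^{2\sqrt2}$, by~\eqref{e:apriori}.

To check~(b), let $x\le0$, let $\sigma$ be the hitting time of $1$, and put
\[
A:=\bbE_x\Big[\rme^{-\int_0^\sigma V_{\psi_k}(t-s,W_s)\rmd s}\,;\ \sigma<t\Big]\,.
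\]
Apply the equality in~\eqref{e:FK} with $\tau=\sigma\wedge t$ to both $w$ and $w_{\psi_k}$. For the former, use that $w\le a\le3$, that $V\ge V_{\psi_k}$, and that $w(0,\cdot)$ vanishes on $(-\infty,1]$. For the latter, use $w_{\psi_k}\ge w_{\psi_1}$ and Lemma~\ref{l:lower}. This gives
\[
w(t,x)\le3A\,,\qquad c(1+t)^{-3/2}A\le w_{\psi_k}(t,x)\le\rme^{\sqrt2x}\,,
\]
where $c$ depends only on $\psi_1$. Thus~(b) holds with $K=3/c$.

Proposition~\ref{p:key} therefore applies with a constant independent of $k$, $\theta$ and $b$. With~\eqref{e:PsiM}, it shows that the left hand side of~\eqref{e:Dlim} equals $\theta n_b\big(\sqrt2\,C_\star M_0(w)+O(b^{-1/5})\big)$. Finally, as $k\to\infty$,
\[
M_0(w)\longrightarrow\frac{1-\rme^{-\theta}}{\theta n_b}\int_2^bx\,\rme^{\sqrt2x}\,\rmd x=\frac1{\sqrt2}+O(1/b)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tips}]
Let $N_v:=\cE\big([-v,\infty);(-\infty,-\alpha v)\big)$. By Theorem~\ref{t:main}, it suffices to show that $N_v/n_v\to(1-\alpha)C_\star Z$ in probability. If $\alpha=1$ then $N_v=0$, so assume that $\alpha<1$.

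Put $b:=(1-\alpha)v+2$ and $\theta:=\lambda/n_v$, with $\lambda\in\{1,2\}$. The exponential formula, followed by a translation of the tips by $v-b$, gives
\[
\bbE\big[\rme^{-\theta N_v}\,\big|\,Z\big]=\exp\big(-Z\,\rme^{\sqrt2(v-b)}D(\theta,b)\big)\,.
\]
For large $v$ we have $b\ge3$ and $\theta\le1/n_b$, so Lemma~\ref{l:D} yields
\[
\rme^{\sqrt2(v-b)}D(\theta,b)=\frac{\lambda b}{v}\big(C_\star+O(b^{-1/5})\big)\longrightarrow\lambda(1-\alpha)C_\star\,.
\]
Lemma~\ref{l:Laplace} completes the proof.
\end{proof}

\end{document}
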